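\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CU}{\textup{C}^nU}
\newcommand{\rk}{\operatorname{rk}}

\title{Multi-qubit Toffoli gate with nearly optimal leading constant,\\ and with optimal resource on every coupling graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-controlled gates account for much of the cost of many quantum algorithms. Nie, Zi and Sun implemented them exactly in depth $O(\log n)$ and size $O(n)$, using one ancillary qubit and all-to-all connectivity. We strengthen this result in two directions. First, we determine the optimal depth in their setting up to a factor of $4/3$. With one clean ancillary qubit and size $O(n)$, depth $(4+o(1))\log_2n$ suffices, counting all CNOT and single-qubit layers, while depth $3\log_2n-O(1)$ is necessary. The lower bound is three times the light-cone bound, and it rises to $4\log_2n-O(1)$ for the ancilla-free Toffoli gate. With $n$ clean ancillary qubits we reach depth $(2+o(1))\log_2n$, so ancillary qubits provably reduce the depth. Second, at the price of a constant factor, we remove both the ancillary qubit and the connectivity assumption. On every connected coupling graph with $n+1$ vertices, every $n$-controlled single-qubit gate has an exact circuit of size $O(n)$ whose depth is of the order of the broadcast time of the graph. This is optimal for each graph. In particular, a binary tree already permits depth $O(\log n)$.
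\end{abstract}

\section{Introduction}
The $n$-Toffoli gate and its generalization $\CU$, a single-qubit gate $U$ with $n$ controls, appear in amplitude amplification, state preparation and unitary synthesis. Their cost is measured by depth, size and number of ancillary qubits, and it depends on which pairs of qubits may interact. This paper concerns exact implementations by CNOT and single-qubit gates. All logarithms are in base $2$.

Under all-to-all connectivity the order of growth is understood. Nie, Zi and Sun \cite{NZS} obtained depth $O(\log n)$ and size $O(n)$ with one ancillary qubit, by turning input qubits into conditionally clean workspace. Related constructions and better gate counts appear in \cite{Claudon,KG,Dutta,Silva}. For the Toffoli gate without ancillary qubits, \cite{NZS} obtained depth $O(\log^2n)$ from Gidney's reduction to an incrementor \cite{Gidney}. Substituting the recent incrementor of Vandaele \cite{Vandaele} lowers this to $O(\log n)$. The leading constant has remained open: to our knowledge, the best lower bound on the depth is the light-cone bound $\log n$ \cite{Fang}, which does not depend on the number of ancillary qubits. Under restricted connectivity, the depth-optimal constructions we know of treat particular graphs. On a line, linear depth is possible with no ancillary qubit and quadratic size \cite{SP}, or with linear size and one ancillary qubit, which is unnecessary if $U\in\mathrm{SU}(2)$ \cite{ZB}. Rosenbaum \cite{Rosenbaum} gave circuits of optimal depth and size on grids using ancillary qubits, and further planar layouts are studied in \cite{Bhaumik}.

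Our first result is a circuit for $\CU$ of size $O(n)$ and depth $(4+o(1))\log n$ with one clean ancillary qubit. With $k\le n$ clean ancillary qubits the depth becomes $4\log n-2\log k+o(\log n)$. The idea is that a fast OR circuit which needs much workspace, when run backwards, produces conditionally clean qubits at the same speed. This is shown in \cref{sec:constant}.

Our second result is a circuit for $\CU$ with no ancillary qubit on an arbitrary connected coupling graph $G$. It has size $O(n)$ and depth $O(b(G))$, where $b(G)$ is the broadcast time of $G$, and both bounds are optimal for every $G$. Generic routing does not give this, since on a binary tree a single layer of an all-to-all circuit may need depth $\Omega(n)$. We avoid incrementors altogether, and use an identity that produces the required phase from a cyclic shift of the qubits. With one dirty ancillary qubit, Clifford+$T$ gates suffice for the Toffoli gate within the same bounds. These constructions are in \cref{sec:graph}.

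In \cref{sec:lower} we prove lower bounds. With $k$ clean and any number of dirty ancillary qubits, the depth is at least $3\log\frac{n}{k+1}-O(1)$. With no ancillary qubit, the Toffoli gate needs depth $4\log n-O(1)$. Both proofs exploit the fact that the gate differs from the identity by an operator of very small rank. \cref{sec:discussion} collects the resulting constants and the questions left open.

\section{Preliminaries}
The gate $\CU$ applies $U$ to a target qubit when its $n$ controls are all $1$. The $n$-Toffoli gate is the case $U=X$. As in \cite{NZS}, $\mathcal B_2$ denotes the set of CNOT and all single-qubit gates. Circuits are unitary and exact, and a layer consists of gates on disjoint qubits. A clean ancillary qubit starts and ends in $\ket0$. On a dirty one the circuit must act as the identity. We use the following result on small registers.

\begin{fact}[{\cite[Theorem 1 and Corollary 3]{NZS}}]\label{fact:nzs}
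The $n$-Toffoli gate has a circuit over $\mathcal B_2$ of depth $O(\log n)$ and size $O(n)$ with one dirty ancillary qubit.
\end{fact}

For a register $R$, let $\Pi_R$ be the projector onto its all-zero state. We write $[\,\cdot\,]$ for the indicator of a condition. An operator is \emph{supported} on a set of qubits if it is a tensor product of an operator on that set with the identity. Equivalently, it commutes with all single-qubit operators outside the set. Conjugation by a circuit of depth $d$ enlarges a supporting set by a factor of at most $2^d$.

Connectivity is all-to-all unless a coupling graph is specified. A circuit \emph{on} a connected graph $G$ has one qubit per vertex and applies CNOT only along edges. Every unitary on a connected graph of constant size has an exact circuit of constant size, by universality \cite{Barenco} and swaps.

A \emph{broadcast} \cite{HHL} begins with one informed vertex. In each round, every informed vertex may inform one neighbor. Let $b(G,S)$ be the least number of rounds, over all starting vertices, needed to inform the vertex set $S$, and let $b(G)=b(G,V(G))$. On $N$ vertices, $b(G)$ is $\Theta(\log N)$ for complete graphs, hypercubes and complete binary trees, and $\Theta(\sqrt N)$ for square grids. For graphs of bounded degree it has the order of the diameter.

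\section{Toffoli in depth $(4+o(1))\log n$ with one ancilla}\label{sec:constant}
A tree of Toffoli gates spends several layers each time it halves the number of bits. We first show that asymptotically one layer is enough. The circuit is the OR reduction of H{\o}yer and \v{S}palek \cite{HS}, with the part that does not depend on the input separated out.

\begin{lemma}\label{lem:or}
For $m\ge4$ there is a circuit $\Gamma=\Gamma_2\Gamma_1$ over $\mathcal B_2$ of size $O(m\log m)$, acting on a qubit $a$, a register $W$ of $\Theta(m\log m)$ qubits and a register $Y$ of $m$ qubits, with the following properties. The part $\Gamma_1$ acts only on $W$ and has depth $O(\log m)$. The part $\Gamma_2$ has depth $\log m+O(\log\log m)$. The operator $\Gamma_0=\bra0_a\Gamma\ket0_a$ satisfies
\begin{equation}\label{eq:or}
\Gamma_0\Pi_W=\Pi_W\Pi_Y.
\end{equation}
\end{lemma}
\begin{proof}
We describe the action when $a$ and $W$ are zero and $Y$ holds a string $y$ of weight $w$. Let $\ell=\lfloor\log m\rfloor+1$. The part $\Gamma_1$ prepares $\ell$ states $(\ket{0^m}+\ket{1^m})/\sqrt2$, numbered $j=0,\dots,\ell-1$, each by a Hadamard gate and $\lceil\log m\rceil$ CNOT layers. The part $\Gamma_2$ has four steps.
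\begin{enumerate}
\item Make $\ell$ copies of each $y_i$ in fresh qubits of $W$, in depth $O(\log\ell)$.
\item Apply $\operatorname{diag}(1,e^{\mathrm i\pi/2^j})$ to qubit $i$ of state $j$, controlled by copy $j$ of $y_i$, for all $i,j$ in parallel.
\item Apply $\Gamma_1^{-1}$, in depth $\lceil\log m\rceil+1$.
\item Compute into $a$ the OR of the $\ell$ qubits on which the Hadamard gates acted, by a binary tree of OR gates into fresh qubits, in depth $O(\log\ell)$.
\end{enumerate}
After step 3, the $j$-th of these $\ell$ qubits has amplitude $(1+e^{\mathrm i\pi w/2^j})/2$ on $\ket0$. If $w=0$, every qubit ends in $\ket0$. If $w>0$, then $w/2^j$ is an odd integer for some $j<\ell$. That qubit is exactly $\ket1$, so $a$ ends in $\ket1$. This proves \eqref{eq:or}.
\end{proof}

We will also use the adjoint of \eqref{eq:or}, namely $\Pi_W\Gamma_0^\dagger=\Pi_W\Pi_Y$. It says that after $\Gamma$ is run backwards on arbitrary data with $a$ clean, a zero test on $a$ and $W$ certifies $Y$ as well. So $Y$ can be put to use at once, while the slow test of $W$ runs in parallel.

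\begin{theorem}\label{thm:constant}
For every single-qubit unitary $U$ and every $1\le k\le n$, the gate $\CU$ has a circuit over $\mathcal B_2$ with $k$ clean ancillary qubits, size $O(n)$ and depth
\[4\log n-2\log k+O(\sqrt{\log n}\,\log\log n).\]
\end{theorem}
\begin{proof}
Assume $n$ is large. Put $s=2^{\lceil\sqrt{\log n}\rceil}$ and $\eta=\sqrt{\log n}\log\log n$. We use Lemma~\ref{lem:or} with $m=3s$, and let $\kappa=|W|+|Y|=\Theta(s\log s)$.

A \emph{tester} for a register $R$ is a circuit $V$ on $R$ and three further qubits $a_1,a_2,a_3$, its \emph{ports}, such that $\bra{000}V\ket{000}=\Pi_R$. We build testers recursively for $|R|\le n$. If $|R|<\kappa$, add $[R\ne0]$ to $a_1$ by Fact~\ref{fact:nzs}, borrowing $a_2$. Otherwise take registers $W$ and $Y$ out of $R$. Divide the remaining qubits into $R_1,\dots,R_s$, each of size at most $|R|/s$ and possibly empty. Divide $Y$ into $s$ triples, which serve as the ports of testers $V_i$ for $R_i$. The circuit $V$ is as follows.
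\begin{enumerate}
\item Apply $\Gamma^\dagger$ to $a_1,W,Y$.
\item Add $[W\neq0]$ to $a_2$ by Fact~\ref{fact:nzs}, borrowing $a_3$.
\item Apply $V'=V_1\otimes\dots\otimes V_s$.
\item Apply $\Gamma$ to $a_3,W,Y$.
\end{enumerate}
Each port is acted on nontrivially by only one step, and $V'$ commutes with $\Pi_W$. Hence
\begin{equation}\label{eq:tester}
\bra{000}V\ket{000}=\Gamma_0V'\Pi_W\Gamma_0^\dagger=\Gamma_0V'\Pi_W\Pi_Y=\Pi_W\Pi_YV'\Pi_Y=\Pi_W\Pi_Y\prod_i\Pi_{R_i}=\Pi_R.
\end{equation}

Each recursive call uses up $\kappa$ qubits, spends $O(\kappa)$ gates and makes $s\le\kappa$ further calls. A base case has size $O(|R|+1)$. The total size is therefore linear. For the depth, note that $\Gamma_1^\dagger$, step 2 and $\Gamma_1$ touch no qubit of $V'$, so they run in parallel with step 3. Thus the depth $D(r)$ for registers of size at most $r$ satisfies
\[D(r)\le2\log s+O(\log\log s)+\max\{D(r/s),\,O(\log s)\},\]
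and $D(r)=O(\log s)$ for $r<\kappa$. There are at most $\log r/\log s\le\sqrt{\log n}$ levels, so $D(r)\le2\log r+O(\eta)$.

Spare clean qubits shorten the top of the recursion. If $W$ and $Y$ are clean ancillary qubits instead of parts of $R$, the factor $\Pi_W\Pi_Y$ in the third expression of \eqref{eq:tester} is supplied by the input, and steps 1 and 2 can be omitted. Such a level adds only $\log s+O(\log\log s)$ to the depth. Let $j\ge0$ be maximal with $\kappa s^j\le k$, or $j=0$ if $k<\kappa$, and build the top $j$ levels in this way. They take at most $\kappa(s^j-1)\le k-1$ ancillary qubits and $O(k)$ gates. Below them are $s^j$ testers for registers of size at most $\lceil n/s^j\rceil$. Since $j\log s=\log k-O(\log s)$, the resulting circuit $V$ has depth
\[j\log s+2\log(n/s^j)+O(\eta)=2\log n-\log k+O(\eta).\]
It satisfies the tester identity on inputs whose ancillary qubits are zero.

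We finish with the conditionally clean technique of \cite{NZS}. Complement the controls, take three of them as ports, and let $R$ be the rest. Store $[\text{ports}=0]$ in the remaining clean qubit $f$. Apply $V$, then apply $U$ to the target if $f=1$ and the ports are zero, and then apply $V^\dagger$. Finally erase $f$ and undo the complements. If the ports were initially nonzero, then $f=0$ and $V^\dagger$ cancels $V$. If they were zero and $R$ was zero, then $V$ fixes the state and $U$ is applied. If they were zero and $R$ held a nonzero string, the output of $V$ has no component with zero ports, so $U$ is not applied. The depth is twice that of $V$, plus $O(1)$.
\end{proof}

\section{Toffoli without ancilla on any coupling graph}\label{sec:graph}
In this section $G$ is a connected graph on $N$ vertices and $b=b(G)$. We assume $N>190$, since smaller graphs need only circuits of constant size. We first arrange the qubits into a tree of small blocks. Then we show how to apply an arbitrary phase depending on the position of the first $1$, provided the root block is zero. Finally we assemble $\CU$ from such phases. We make no attempt to optimize constants here.

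\subsection{Blocks and sweeps}
Suppose the qubits are partitioned into \emph{blocks}, which are the nodes of a rooted tree. The \emph{family} $F_v$ of a block $v$ is the union of $v$ and its children. A \emph{downward sweep} applies one unitary to each family, treating $F_v$ before $F_c$ whenever $c$ is a child of $v$. An \emph{upward sweep} uses the opposite order.

\begin{lemma}\label{lem:sweep}
There is a tree of blocks, each with between $64$ and $190$ qubits and at most $191$ children, such that every sweep has a circuit on $G$ of depth $O(b)$ and size $O(N)$.
\end{lemma}
\begin{proof}
Fix an optimal broadcast and let $p(u)$ be the vertex that informs $u$. Define a tree $T$ on $V(G)$, rooted at the starting vertex. The parent of $u$ is the last vertex informed by $p(u)$ before $u$, or $p(u)$ itself if there is none. Then $T$ is binary. Its height is at most $b$, because every vertex is informed later than its parent. Vertices with the same $p(u)$ have distinct depths in $T$.

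Repeatedly choose a deepest vertex whose remaining subtree has at least $64$ vertices, and cut off this subtree as a block. It has at most $127$ vertices. When fewer than $64$ vertices remain, merge them into the last block. The blocks are connected in $T$, and contracting them gives a tree with the stated bounds.

Let $\bar F_v$ consist of $F_v$ and all vertices $p(u)$ with $u\in F_v$. The edge of $T$ from $u$ to its parent is either an edge of $G$ or can be replaced by two edges of $G$ through $p(u)$. So $\bar F_v$ is connected in $G$ and has constant size, and any unitary on $F_v$ has a circuit of constant size inside $\bar F_v$. This gives the size bound.

Let $\tau(v)\in\{0,\dots,b\}$ be the least depth in $T$ of a vertex of $v$. It increases strictly from a block to its children. So a sweep can be executed in order of $\tau$, and families with equal $\tau$ are disjoint. Fix a value $\tau$ and a vertex $y$. All vertices in families with this value have depth between $\tau$ and $\tau+380$, so at most $381$ of them satisfy $p(u)=y$. Hence $y$ belongs to at most $382$ of the corresponding sets $\bar F_v$. Each of these sets therefore meets $O(1)$ others, and a greedy coloring schedules their circuits in depth $O(1)$. Summing over $\tau$ gives depth $O(b)$.
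\end{proof}

Let $B$ be the root block, and let $A$ be the register of the other $m=N-|B|$ qubits. In each block $v\ne B$ choose a qubit $z_v$, and let $E_v$ be a list of its other qubits. Put $E_B=B$. For $v\ne B$ with children $c_1,\dots,c_r$, define
\[\operatorname{list}(v)=E_v,\ \operatorname{list}(c_1),\ \dots,\ \operatorname{list}(c_r),\ z_v.\]
We order $A$ by concatenating the lists of the children of $B$, and write its content as $x=(x_1,\dots,x_m)$. This order makes the cyclic shift $\rho(x)=(x_2,\dots,x_m,x_1)$ local.

\begin{lemma}\label{lem:shift}
The unitary that applies $\rho$ to $A$ when $B=0$, and is the identity otherwise, is a product of $O(1)$ sweeps.
\end{lemma}
\begin{proof}
First ignore the condition on $B$. Let $e_v$ be the last qubit of $E_v$. In every block $v\ne B$, rotate the contents of $(E_v,z_v)$ one place to the left. Now $e_v$ holds the old content of $z_v$, and $z_v$ holds the old content of the first qubit of $E_v$. All other qubits already agree with $\rho(x)$. Next rotate $(e_v,z_{c_1},\dots,z_{c_r})$ one place to the left for every $v\neq B$, and rotate $(z_{c_1},\dots,z_{c_r})$ for $v=B$. These lists are disjoint. Afterwards every qubit holds the old content of its cyclic successor. A rotation is a product of two reflections, so $\rho$ is a product of four layers of disjoint swaps in $A$, each swap lying inside a family.

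Assign each swap to a family containing it. Families of blocks whose depths in the block tree have the same parity are disjoint. So each layer splits into $O(1)$ classes in which the swaps are assigned to pairwise disjoint families. It suffices to control one class, which we do by the toggling method of \cite{Barenco}.

In every block $v\ne B$ choose a qubit $y_v$ untouched by the class. Let $\Sigma$ be the sweep that performs each swap controlled by one of the qubits $y_v$ in its family. Let $\Lambda$ be the downward sweep $y_c\gets y_c\oplus y_v$, over all $v\ne B$ and children $c$ of $v$. Let $J_0$ flip $y_c$ for all children $c$ of $B$ when $B=0$. By linearity, $J=\Lambda J_0\Lambda^{-1}$ flips every $y_v$ when $B=0$ and does nothing otherwise. Therefore $J\Sigma J\Sigma$ performs each swap exactly once if $B=0$, and zero or two times if $B\ne0$.
\end{proof}

\subsection{Phases determined by the first one}
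Let $\operatorname{pos}(x)$ be the least $i$ with $x_i=1$, and let $\operatorname{pos}(0^m)=m+1$.

\begin{lemma}\label{lem:phase}
For every $\gamma:\{1,\dots,m+1\}\to\mathbb R$ there is a product of $O(1)$ sweeps that is diagonal in the computational basis and multiplies $\ket0_B\ket x_A$ by $e^{\mathrm i\gamma(\operatorname{pos}(x))}$.
\end{lemma}
\begin{proof}
Inside each $E_v$ designate two disjoint $16$-qubit fields $\alpha_v,\beta_v$ and one further qubit $w_v$. They hold input data like all other qubits. Give distinct nonzero $16$-bit \emph{names} to the children of $v$ and to the qubits of these children. This is possible since $191^2<2^{16}$. Fix a basis input with $B=0$. Call $v$ \emph{clean} if $E_u=0$ in this input for $u=v$ and for all ancestors $u$ of $v$.

Step 1 is a downward sweep. At $v$, it XORs into $\alpha_v$ the name of the first qubit equal to $1$ in $E_{c_1},\dots,E_{c_r}$, if there is one. At that moment the children still hold their input values.

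Step 2 is an upward sweep. At $v$, it XORs into $\beta_v$ the value returned by the following scan of the children $c=c_1,\dots,c_r$:
\begin{enumerate}
\item[(i)] if $\alpha_v$ names a qubit of $c$, return that name;
\item[(ii)] otherwise, if $\beta_c\ne0$, return the name of the block $c$;
\item[(iii)] otherwise, if $z_c=1$, return the name of $z_c$; if not, go on to the next child.
\end{enumerate}
The value is $0$ if the scan runs out of children. Neither step changes any $w_v$ or $z_v$.

We claim that the following now holds for every clean $v$. If the input has no $1$ in the blocks strictly below $v$, then $\beta_v=0$. Otherwise let $u$ be the first qubit holding such a $1$. If $u$ lies in a child of $v$, then $\beta_v$ names $u$. If not, $\beta_v$ names the child above $u$, and that child is clean.

The proof is by induction from the leaves. The fields of a clean block start at zero, so they hold exactly what was added to them. When the scan reaches $c$, test (i) succeeds exactly if $E_c$ was nonzero in the input, and then it returns the first $1$ of $E_c$. If it fails, $c$ is clean. By induction, test (ii) then succeeds exactly if there was a $1$ strictly below $c$. So the three tests inspect the three parts of $\operatorname{list}(c)$ in order, which proves the claim.

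Starting at $B$ and following the names of blocks in the fields $\beta_v$, we therefore obtain a path $\mathcal P$ of clean blocks. If $x\ne0$, its last block names the first $1$ of $x$. If $x=0$, then $\mathcal P=\{B\}$ and $\beta_B=0$. Blocks off this path may hold meaningless names, whose effect must cancel.

Step 3 applies the phase. Put $\varphi_v=\gamma(i)$ if $\beta_v$ names the $i$-th qubit of $A$. Put $\varphi_B=\gamma(m+1)$ if $\beta_B=0$, and $\varphi_v=0$ in all other cases. Let $\Phi$ be the sweep applying the phases $e^{\mathrm i\varphi_vw_v}$. Let $L$ be the downward sweep that performs $w_c\gets w_c\oplus w_v$ when $\beta_v$ names the block $c$. For fixed $\beta$, it acts linearly over $\mathbb F_2$ on the vector $w$, and it maps the unit vector $e$ at $B$ to the indicator vector of $\mathcal P$. With $K=L^{-1}\Phi L$, step 3 is $X_{w_B}KX_{w_B}K^{-1}$. This operator is diagonal, with phase angle
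\[\sum_v\varphi_v\big((Lw\oplus Le)_v-(Lw)_v\big).\]
The terms off $\mathcal P$ vanish. For $v\in\mathcal P$, the bit $(Lw)_v$ depends only on $w$ at $v$ and its ancestors, and these are all zero. So the angle is $\sum_{v\in\mathcal P}\varphi_v=\gamma(\operatorname{pos}(x))$.

Finally undo steps 2 and 1. The whole circuit is a diagonal operator conjugated by a permutation of basis states, so it is diagonal on all inputs.
\end{proof}

Steps 1 and 2 already extend the one-ancilla Toffoli circuit of \cite{NZS} to every graph, with no small rotations.

\begin{corollary}\label{cor:dirty}
Place $n$ controls, a target and one dirty ancillary qubit arbitrarily on a connected graph $G$ with $n+2$ vertices. Then the $n$-Toffoli gate has a Clifford+$T$ circuit on $G$ of depth $O(b(G))$ and size $O(n)$.
\end{corollary}
\begin{proof}
The diameter of $G$ is at most $2b$. So $O(b)$ swaps bring the target $t$ and the ancillary qubit $a$ to positions of $B$ outside $\alpha_B,\beta_B,w_B$. Complement the controls and let $B'=B\setminus\{a,t\}$. Let $M$ consist of steps 1 and 2 above, the gate $t\gets t\oplus a[\beta_B=0]$, and the inverses of steps 2 and 1. Then $M$ adds $a\chi$ to $t$, where $\chi$ depends only on the controls. By the claim, $\chi=[x=0]$ whenever $B'=0$. Perform twice the sequence of $M$ followed by $a\gets a\oplus[B'=0]$. This restores $a$ and adds $[B'=0]\chi=[B'=0][x=0]$ to $t$. Then undo the complements and the swaps.

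Every local gate is a product of $X$ gates and multi-controlled $X$ gates of constant size. Each can borrow an unused qubit of its family: $t$ for the update of $a$, and $w_v$ otherwise. So it decomposes into $X$, CNOT and Toffoli gates \cite[Section 7]{Barenco}, which have exact Clifford+$T$ circuits. The same decomposition handles $N\le190$.
\end{proof}

\subsection{Constructing Toffoli}
Lemma~\ref{lem:phase} gives no control over the phase when $B\ne0$. As in \cite{Gidney,NZS}, we use commutators, in which the unwanted part cancels. The new ingredient is identity \eqref{eq:shift} below, which replaces the incrementor by a shift and a single bit flip.

\begin{theorem}\label{thm:graph}
Place $n$ controls and a target arbitrarily on a connected graph $G$ with $n+1$ vertices. For every single-qubit unitary $U$, the gate $\CU$ has a circuit over $\mathcal B_2$ on $G$ of depth $O(b(G))$ and size $O(n)$, with no ancillary qubit.
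\end{theorem}
\begin{proof}
After diagonalizing $U$ on the target, $\CU$ changes the phases of at most two basis states. Up to conjugation by $X$ gates, it therefore suffices to implement $\exp(\mathrm i\theta\Pi_B\Pi_A)$ for arbitrary $\theta$.

Let $h_j(x)=[x_1=\dots=x_j=0]$, with $h_0=1$, and let $\xi$ flip $x_1$. For $1\le j\le m$,
\[h_{j-1}\circ\rho=[x_2=\dots=x_j=0]=h_j+h_j\circ\xi,\]
and hence
\[(h_{j-1}\circ\rho-h_{j-1})-(h_j\circ\xi-h_j)=2h_j-h_{j-1}.\]
Multiply by $2^{j-1-m}$ and sum over $j$. The right side telescopes, and we obtain
\begin{equation}\label{eq:shift}
(f\circ\rho-f)+(g\circ\xi-g)=h_m-2^{-m},
\end{equation}
where $f=\sum_{j=1}^m2^{j-1-m}h_{j-1}$ and $g=-\sum_{j=1}^m2^{j-1-m}h_j$.

Since $h_j(x)=[\operatorname{pos}(x)>j]$, Lemma~\ref{lem:phase} provides diagonal circuits $D_f$ and $D_g$ whose phases for $B=0$ are $e^{\mathrm i\theta f(x)}$ and $e^{\mathrm i\theta g(x)}$. Let $R_\rho$ and $R_\xi$ apply $\rho$ and $\xi$ conditioned on $B=0$. The first is given by Lemma~\ref{lem:shift}, and the second is a unitary on $F_B$. Consider
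\[\big(R_\rho^{-1}D_fR_\rho D_f^{-1}\big)\big(R_\xi^{-1}D_gR_\xi D_g^{-1}\big).\]
No factor changes the value of $B$. If $B\ne0$, both $R_\rho$ and $R_\xi$ act trivially, and so does the product. If $B=0$, the product applies the phase $\exp(\mathrm i\theta(h_m(x)-2^{-m}))$ by \eqref{eq:shift}. One more gate, $\exp(\mathrm i\theta2^{-m}\Pi_B)$ on the root block, gives $\exp(\mathrm i\theta\Pi_B\Pi_A)$. We have used $O(1)$ sweeps, so Lemma~\ref{lem:sweep} gives the bounds.
\end{proof}

The circuit contains exponentially small angles. For the ancilla-free Toffoli gate, gates of exponential precision are unavoidable \cite[Section 5]{NZS}.

The depth bound extends to a gate that involves only part of a device.

\begin{corollary}\label{cor:subset}
If the controls and the target occupy any vertex set $S$ of a connected graph $G$, then $\CU$ has a circuit on $G$ of depth $O(b(G,S))$ that acts as the identity on the other qubits.
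\end{corollary}
\begin{proof}
Take an optimal broadcast to $S$, and the tree in which each vertex is a child of the vertex that informs it. Its height $h$ is at most $b(G,S)$. Call a vertex marked if it currently holds a control or the target. Run phases $d=h-1,\dots,0$. In phase $d$, the qubit at each unmarked vertex of depth $d$ is swapped downward with a marked child, repeatedly, until it reaches a vertex with no marked child. By induction, after phase $d$ every marked vertex of depth greater than $d$ has a marked parent. In the end the marked vertices form a subtree containing the root, whose broadcast time is at most $b(G,S)$. Apply \cref{thm:graph} there and reverse the swaps.

Execute the swaps of phase $d$ between depths $j$ and $j+1$ at time $2(h-d)+j$. Two swaps that share a vertex have values of $j$ differing by at most one, so this schedule keeps them in their original order. Its depth is $O(h)$.
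\end{proof}

\section{Ancillary qubits and circuit depth}\label{sec:lower}
The lower bounds in this section allow arbitrary two-qubit gates and do not count single-qubit gates. A global phase can be absorbed into a gate, so it makes no difference. The usual light-cone argument \cite{Fang} shows that the bounds of \cref{sec:graph} are optimal on each graph.

\begin{fact}\label{fact:cone}
If $U$ is not a scalar, a circuit on $G$ for $\CU$ on the vertex set $S$ has depth at least $b(G,S)$ and size at least $n$, whatever ancillary qubits it uses.
\end{fact}
\begin{proof}
For a control $r$, we have $(\CU)^\dagger X_r\,\CU=\ket0\!\bra1_r\otimes\textup{C}^{n-1}U+\ket1\!\bra0_r\otimes\textup{C}^{n-1}U^\dagger$. This operator acts nontrivially on every qubit of $S$, so $S$ lies in the backward light cone of $r$. Reading the layers backwards gives a broadcast from $r$ to $S$ in which each gate informs at most one vertex.
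\end{proof}

To go beyond light cones we use rank. Let $\rk(M)$ be the rank of $M$ divided by the dimension of the whole space. It is subadditive, and it does not increase under multiplication by another operator. Moreover,
\begin{equation}\label{eq:gap}
\text{if $M$ is supported on at most $s$ qubits and $\rk(M)<2^{-s}$, then $M=0$.}
\end{equation}

\begin{theorem}\label{thm:three}
Let $U\ne I$ and $n\ge3$. Every circuit for $\CU$ with $k\ge0$ clean and any number of dirty ancillary qubits has depth at least $3\log\frac{n-2}{k+2}-2$.
\end{theorem}
\begin{proof}
Let the circuit $C$ have depth $D$. Write $C=L_3L_2L_1$ with each $L_i$ of depth at most $\lceil D/3\rceil$, and put $\lambda=2^{\lceil D/3\rceil}$. It suffices to derive a contradiction from
\[(k+2)\lambda<n-2.\]
Under this assumption, \eqref{eq:gap} shows that an operator vanishes if it is supported on at most $(k+2)\lambda$ qubits and has $\rk\le4\cdot2^{-n}$.

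Let $P$ project onto the zero state of the clean ancillary qubits, with $P=I$ if $k=0$. Then $C$ commutes with $P$. The operator $E=(C-I)P=(\CU-I)P$ is nonzero and has $\rk(E)\le2^{-n}$. We compare $L_2$ with $M=L_3^\dagger L_1^\dagger$. The projectors $P_1=L_1PL_1^\dagger$ and $P_2=L_3^\dagger PL_3$ are each supported on at most $k\lambda$ qubits, and
\begin{equation}\label{eq:routes}
L_2P_1L_2^\dagger=P_2=MP_1M^\dagger,\qquad (L_2-M)P_1=L_3^\dagger EL_1^\dagger.
\end{equation}

Let $O$ be a single-qubit operator outside the support of $P_1$, and put
\[Q=L_2OP_1L_2^\dagger,\qquad Q'=MOP_1M^\dagger.\]
We show that $Q=Q'$. Since $OP_1=P_1OP_1$, \eqref{eq:routes} gives $\rk(Q-Q')\le2\cdot2^{-n}$. Also, $Q=(L_2OL_2^\dagger)P_2$ is supported on a set $S$ of at most $(k+1)\lambda$ qubits. For a single-qubit operator $Y$ outside $S$, the commutator $[Q',Y]=[Q'-Q,Y]$ thus has $\rk\le4\cdot2^{-n}$. On the other hand,
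\[L_3[Q',Y]L_3^\dagger=\big[(L_1^\dagger OL_1)P,\ L_3YL_3^\dagger\big]\]
is supported on at most $2\lambda+k$ qubits. So it vanishes. As $Y$ was arbitrary, $Q'$ is supported on $S$. Then $Q-Q'$ is supported on $S$ too, and it vanishes as well.

It follows that $M^\dagger L_2$ commutes with $OP_1$. By \eqref{eq:routes} it also commutes with $P_1$. Hence $(M^\dagger L_2-I)P_1$ commutes with every such $O$, so it is supported on at most $k\lambda$ qubits. But it equals $M^\dagger L_3^\dagger EL_1^\dagger$, which is nonzero and has $\rk\le2^{-n}$. This is a contradiction.
\end{proof}

With no ancillary qubit at all we can cut the circuit into four pieces. Like the precision bound of \cite{NZS}, the proof rests in the end on the determinant of the Toffoli gate.

\begin{theorem}\label{thm:four}
Every circuit for the $n$-Toffoli gate with no ancillary qubit has depth at least $4\log\frac{n+1}{6}-3$.
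\end{theorem}
\begin{proof}
The gate acts on $N=n+1$ qubits and equals $C=I-2\ket\phi\!\bra\phi$, where $\ket\phi=\ket{1^n}\ket-$. Write a circuit of depth $D$ as $C=L_4L_3L_2L_1$, with each $L_i$ of depth at most $\lceil D/4\rceil$, and put $\lambda=2^{\lceil D/4\rceil}$. It suffices to derive a contradiction from $6\lambda<N$.

Let $X,Z$ be the Pauli operators on the first qubit. Put $X'=(L_2L_1)^\dagger X(L_2L_1)$, and define $Z'$ likewise. We regard the tuples
\[\sigma=(X,\,Z,\,X',\,Z'),\qquad\sigma'=(X,\,Z,\,CX'C^\dagger,\,CZ'C^\dagger)\]
as unitary representations of the free group on four generators, and show that they are equivalent.

The four entries of $L_1\sigma L_1^\dagger$ are supported on a common set of $2\lambda$ qubits. The same holds for $L_4^\dagger\sigma'L_4$, because $CX'C^\dagger=(L_4L_3)X(L_4L_3)^\dagger$, and similarly for $Z'$. So in both representations the multiplicity of every irreducible representation is divisible by $2^{N-2\lambda}$.

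The algebra generated by $\sigma$ has dimension at most $2^{4\lambda}$. Applying it to $\ket\phi$ gives a $\sigma$-invariant subspace $H$ with $\dim H\le2^{4\lambda}$. Since $\ket\phi\in H$, the gate $C$ preserves $H$ and is the identity on $H^\perp$. Hence $\sigma'$ also preserves $H$, and it agrees with $\sigma$ on $H^\perp$. Corresponding multiplicities in $\sigma$ and $\sigma'$ therefore differ by at most $2^{4\lambda}<2^{N-2\lambda}$. By divisibility they are equal.

So there is a unitary $T$ with $T\sigma T^\dagger=\sigma'$. This means that $T$ commutes with $X,Z$ and that $C^\dagger T$ commutes with $X',Z'$. A space invariant under two anticommuting involutions has even dimension, so all eigenspaces of $T$ and of $C^\dagger T$ have even dimension. But $T-C^\dagger T$ has rank one. For every $\mu$, the dimensions of $\ker(T-\mu)$ and $\ker(C^\dagger T-\mu)$ thus differ by at most one, and being even they coincide. Hence $\det T=\det(C^\dagger T)$, which contradicts $\det C=-1$.
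\end{proof}

\section{Discussion: how much depth an ancillary qubit saves}\label{sec:discussion}
Let $D_k(n)$ be the least depth of an exact circuit over $\mathcal B_2$ for the $n$-Toffoli gate with $k$ clean ancillary qubits and all-to-all connectivity. Up to additive terms $o(1)$, \cref{thm:constant,thm:three,thm:four} and Fact~\ref{fact:cone} give
\[1\le\frac{D_n(n)}{\log n}\le2,\qquad 3\le\frac{D_1(n)}{\log n}\le4,\qquad 4\le\frac{D_0(n)}{\log n}.\]
So $n$ clean ancillary qubits beat one by a factor of at least $3/2-o(1)$, and no number of additional dirty qubits can make up the difference. Nie, Zi and Sun conjectured strict inclusions between the classes of functions computable in polylogarithmic depth with zero, constantly many and linearly many ancillary qubits. Those classes ignore constant factors, so our bounds do not settle that conjecture.

The exact constants also remain open. In particular, our bounds for zero and one ancillary qubit meet at $4$ without separating the two cases. We expect that they do differ.

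\begin{conjecture}
There is an $\varepsilon>0$ such that $D_0(n)\ge D_1(n)+\varepsilon\log n$ for all large $n$.
\end{conjecture}

Our constructions are asymptotic, and we do not claim that they improve on existing circuits for small $n$. It would be useful to reduce the lower-order term in \cref{thm:constant} and the block size in \cref{sec:graph}, and to decide whether the constant $4$ can be reached with Clifford+$T$ gates alone.

\end{document}
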